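\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\gs}{\nabla_{\!\Omega}}

\begin{document}

\begin{center}
{\bf\LARGE Diffusion Driven by Shape Fluctuations of a Body in a Randomly Stirred Fluid}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A deformable body in a randomly stirred liquid is carried by the flow, and it also swims as its deformations relax. The existing theory of its diffusion keeps only the first effect. For stirring that is white in time, we derive an expression for the mean squared displacement that holds for arbitrary deformations. We evaluate it completely to second order in the velocity correlations, for any spectrum, any radius $R$ and any shape energy. When the correlations decay faster than the inverse square of the distance, the new term in the diffusion constant falls off as $R^{-2}$, with an explicit positive coefficient. It therefore overtakes the known term, which may fall off as fast as $R^{-4}$, while the deformations are still small. For thermal agitation we show that the known value $k_BT/5\pi\eta R$ is an upper bound for deformations of any size, and we calculate the first correction to it.
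\end{abstract}

\section{Introduction}

Emulsion drops, vesicles and cells are surrounded by a liquid that is never at rest. It is agitated by heat, and often by mechanical stirring or by active particles as well. The agitation displaces such a body and distorts it at the same time, so that its position has to be followed together with infinitely many deformation modes.

Schwartz and Frenkel \cite{SF} made this problem tractable by observing that, to first order in the deformation, the center decouples from the shape. For stirring that is white in time they obtained the diffusion constant $D$ explicitly. If the velocity spectrum behaves as $q^\alpha$ up to a cutoff $1/\xi$, their result for a body of radius $R\gg\xi$ is
\begin{equation}\label{old}
D\propto R^{-3-\alpha}\quad(\alpha<1),\qquad D\propto R^{-4}\quad(\alpha>1).
\end{equation}
For thermal agitation it is the Hadamard--Rybczynski value $k_BT/5\pi\eta R$. They argued that the decoupling is justified whenever the height of the deformations is small compared with $\xi$. The same decoupling underlies the later work on shape correlations \cite{FS} and on dilute emulsions \cite{Frenkel}.

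At the next order the center is coupled to the shape. Products of neighboring spherical harmonics propel a squirming sphere \cite{Lighthill}, drive the migration of a drop in a quadratic flow \cite{ChanLeal}, and account for the swimming of actively driven vesicles \cite{KZ}. In thermal equilibrium, internal motion is known to lower the diffusion constant of polymers below Kirkwood's short time value \cite{Kirkwood,Fixman}, and its effect has been studied in bead models of proteins \cite{Illien,Cichocki}. To our knowledge, the effect of this coupling on a randomly stirred drop or membrane has not been calculated.

Here we calculate it. Starting from an exact expression for the mean squared displacement (MSD), we obtain the complete second term of the expansion $D=D^{(1)}+D^{(2)}+\dots$ in powers of the velocity correlations, where $D^{(1)}$ is the result of Ref.~\cite{SF}. No closure is used. The second term is not always a small correction. For every $\alpha>-1$ it is proportional to $R^{-2}$ at large $R$, and hence it exceeds (\ref{old}) for a large enough body, however weak the stirring. For thermal agitation we obtain an upper bound that needs no expansion, as well as the leading fluctuation correction.

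The model is defined in section \ref{sec:system}. Section \ref{sec:msd} contains the exact expression for the MSD and its expansion, ending with the main result, Eq.~(\ref{main}). The dependence on size is worked out in section \ref{sec:prop}, and section \ref{sec:thermal} treats thermal agitation. Appendix \ref{app:modes} supplies the angular integrals and appendix \ref{app:large} the estimates needed for large bodies. Appendix \ref{app:valid} discusses higher orders and finite memory. It rests on an additional assumption, and nothing else in the paper depends on it.

\section{The System}\label{sec:system}

We use the model of Ref.~\cite{SF} with white noise stirring. It is specified as follows.
\begin{enumerate}
\item The liquids inside and outside the body are incompressible, have the same viscosity $\eta$ and obey the Stokes equations.

\item The body occupies a region $B$ that is carried by the flow, so its volume $V=4\pi R^3/3$ is conserved. Its center is the centroid $\vec r_0=V^{-1}\int_B\vec r\,d^3r$. Any other definition that differs from this one by a function of the shape with finite variance gives the same diffusion constant.

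\item The energy $E$ depends only on the shape and is smallest for a sphere. It produces a force density $\vec{\cal F}$, whose power in any incompressible flow is minus the rate of change of $E$. The total velocity is $\vec v_{ext}+G*\vec{\cal F}$, where $G$ is the Oseen tensor.

\item The external velocity is Gaussian, with zero mean and correlations
\begin{equation}\label{K}
\begin{aligned}
\av{v_{ext,i}(\vec r,t)\,v_{ext,j}(0,0)}&=K_{ij}(\vec r)\,\delta(t),\\
K_{ij}(\vec r)&=\int d^3q\,e^{i\vec q\cdot\vec r}\Big(\delta_{ij}-\frac{q_iq_j}{q^2}\Big)\phi(q).
\end{aligned}
\end{equation}
White noise is understood as the limit of short memory. The Oseen tensor has the same form, with $\phi$ replaced by $1/[(2\pi)^3\eta q^2]$. A superscript $G$ on any quantity denotes this replacement.

\item The shape is in a stationary state. Break-up of the body is neglected.
\end{enumerate}
We write the MSD as $F(t)$ and define $D$ by $F\simeq6Dt$ at long times. (Reference \cite{SF} uses $3Dt$.)

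A nearly spherical surface is described by $\vec r=\vec r_0+R[1+f(\Omega)]\hat r$. We expand $f=\sum_l f_l$, with $f_l=\sum_mf_{lm}Y_{lm}$, in real orthonormal harmonics. The conditions on the volume and the centroid make $f_0$ and $f_1$ of second order in the other components, and
\begin{equation}
E=E_{\rm sphere}+\tfrac12\sum_{l\ge2,\,m}E_lf_{lm}^2+O(f^3).
\end{equation}
The stiffnesses $E_l>0$ are arbitrary. Our main example is a surface with tension $\sigma$ and bending rigidity $\kappa$, for which \cite{MS}
\begin{equation}\label{El}
E_l=(l-1)(l+2)\left[\sigma R^2+\kappa\, l(l+1)\right].
\end{equation}

The spectrum will enter through three families of integrals of spherical Bessel functions of $u=qR$,
\begin{equation}\label{moments}
\{a_l,\;b_l,\;n_l\}=16\pi^2\int_0^\infty q^2dq\,\phi(q)
\Big\{l(l+1)\frac{j_l^2}{u^2},\;\frac{j_lj_{l+1}}{u},\;j_l^2\Big\}.
\end{equation}
Their values for the Oseen tensor follow from $(2l+1)j_l/u=j_{l-1}+j_{l+1}$, together with $\int_0^\infty j_l^2du=\pi/(4l+2)$ and $\int_0^\infty j_{l-1}j_{l+1}du=0$:
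\begin{equation}\label{oseen}
\begin{gathered}
a^G_l=\frac{2l(l+1)}{\eta R\,(2l-1)(2l+1)(2l+3)},\\
b^G_l=\frac{1}{\eta R\,(2l+1)(2l+3)},\qquad
n^G_l=\frac1{\eta R\,(2l+1)} .
\end{gathered}
\end{equation}

Appendix \ref{app:modes} shows that $a_l$ is the eigenvalue of the radial component of $K$ on the sphere. The radial force per unit solid angle is $-\sum_lE_lf_l/R$. The linearized motion of the shape is therefore
\begin{equation}\label{linear}
\dot f_{lm}=-\lambda_lf_{lm}+\zeta_{lm}/R,\qquad \lambda_l=a^G_lE_l/R^2,
\end{equation}
where the $\zeta_{lm}$ are independent white noises of strength $a_l$. To this order the modes are independent Gaussian variables, with
\begin{equation}\label{sl}
\av{f_{lm}(t)f_{lm}(0)}=s_l\,e^{-\lambda_l|t|},\qquad s_l=\frac{a_l}{2a^G_lE_l}.
\end{equation}
Equations (\ref{linear}) and (\ref{sl}) are the known linear theory \cite{SE,FS}. It will turn out that no nonlinear correction to them is needed.

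\section{Derivation of the MSD}\label{sec:msd}

We begin with an arbitrary shape. Since the flow preserves volume, the centroid moves with the average of the velocity over the body,
\begin{equation}\label{eom}
\dot{\vec r}_0=\frac1V\int_B\vec v_{ext}\,d^3r+\vec U,\qquad
\vec U=\frac1V\int_BG*\vec{\cal F}\,d^3r .
\end{equation}
We call $\vec U$ the swimming velocity. It is determined by the instantaneous shape.

Both terms of (\ref{eom}) can be handled with three auxiliary incompressible flows, one for each Cartesian direction $i$,
\begin{equation}\label{w}
w^{(i)}_j(\vec r)=\frac1V\int_BK_{ji}(\vec r-\vec r\,')\,d^3r' .
\end{equation}
For any function $H$ of the shape, let $\DD_iH$ be its rate of change when the body is carried by $\vec w^{(i)}$. The symmetry of the Oseen tensor shows that $U_i$ is the power of $\vec{\cal F}$ in the flow $\vec w^{G(i)}$. Thus
\begin{equation}\label{Uexact}
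U_i=-\DD_i^GE .
\end{equation}

Now split the displacement as $\Delta\vec r_0=\vec M(t)+\vec Z(t)$, where $\vec M$ and $\vec Z$ are the time integrals of the first and second terms of (\ref{eom}). The white noise limit adds no drift to a material point, because $\partial_jK_{ij}=0$. The centroid is an average of material points, so it acquires no drift either. Each increment $d\vec M$ therefore has zero mean given the past, and
\begin{equation}\label{Ds}
\av{M^2(t)}=6D_st,\qquad
D_s=\frac1{6V^2}\av{\int_B\!\int_B{\rm tr}\,K(\vec r-\vec r\,')\,d^3r\,d^3r'} .
\end{equation}

Let $\vec\UU(t)$ be the mean swimming velocity at time $t$, regarded as a function of the shape at time zero. The shape is a Markov process, so $\langle\vec U(t)\cdot\vec U(0)\rangle=\langle\vec U\cdot\vec\UU(t)\rangle$. The swimming velocity is uncorrelated with later increments of $\vec M$, but it is correlated with earlier ones. By (\ref{K}), the covariance of $dM_i$ with the simultaneous displacement of the liquid at $\vec r$ is $\vec w^{(i)}(\vec r)\,dt$. Its covariance with the simultaneous change of any $H$ is then $\DD_iH\,dt$. Taking $H=\UU_i(t)$ gives $\av{U_i(t)\,dM_i(0)}=\av{\DD_i\UU_i(t)}dt$. Adding $\av{M^2}$, $2\langle\vec M\cdot\vec Z\rangle$ and $\av{Z^2}$, we find
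\begin{equation}\label{exact}
\begin{aligned}
F(t)&=6D_st+2\int_0^t(t-t')\,\Gamma(t')\,dt',\\
\Gamma(t)&=\av{\vec U\cdot\vec\UU(t)}+\sum_i\av{\DD_i\UU_i(t)} .
\end{aligned}
\end{equation}
This holds for deformations of any size. It is the nonequilibrium counterpart of Fixman's formula \cite{Fixman}.

We next expand (\ref{exact}) to order $\phi^2$, counting $f$ as of order $\phi^{1/2}$. Half-integer orders vanish on averaging, since they are odd in $\vec v_{ext}$.

Consider first $D_s$. In terms of the form factor $\rho(\vec q)=V^{-1}\int_Be^{-i\vec q\cdot(\vec r-\vec r_0)}d^3r$, it equals $\frac13\int d^3q\,\phi\av{|\rho|^2}$. The radial integration in $\rho$ gives
\[
\rho=\frac{3j_1(u)}u+\frac3{4\pi}\int d\Omega\,\Big[\frac{(1+f)^3-1}{3}+\frac{f^2}2\,u\,\partial_u\Big]e^{-iu\hat q\cdot\hat r}+O(f^3).
\]
The first term in the brackets has zero mean, by conservation of volume. We expand the exponential in partial waves and use $j_0'=-j_1$. The average of $|\rho|^2$ over the direction of $\vec q$ is then
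\[
\frac{9j_1^2}{u^2}+\frac9{4\pi}\sum_{l\ge2,\,m}(j_l^2-j_1^2)f_{lm}^2+O(f^3),
\]
and so
\begin{equation}\label{Ds2}
D_s=\frac{3a_1}{8\pi}+\frac3{16\pi^2}\sum_{l\ge2}(2l+1)(n_l-n_1)\,s_l+O(\phi^3).
\end{equation}

For $\Gamma$ we need the action of $\DD_i$ on the modes. When $B$ is a sphere, $\vec w^{(i)}$ translates it without deforming it. Hence $\DD_if_{lm}$ has no term independent of $f$. The linear term is calculated in appendix \ref{app:modes}:
\begin{equation}\label{Df}
\DD_if_{lm}=\frac3{4\pi R}\int d\Omega\,\hat r_iY_{lm}
\Big[(l+1)(b_{l-1}-b_1)f_{l-1}+l\,(b_l+b_1)f_{l+1}\Big]+O(f^2).
\end{equation}
Inserting the Oseen version of (\ref{Df}) in (\ref{Uexact}) gives the swimming velocity,
\begin{equation}\label{U2}
\vec U=\frac3{4\pi R}\sum_{l\ge2}W_l\vec P_l+O(f^3),\qquad
\vec P_l=\int d\Omega\,\hat r\,f_lf_{l+1},
\end{equation}
\begin{equation}\label{W}
W_l=(l+2)(b^G_1-b^G_l)E_{l+1}-l\,(b^G_1+b^G_l)E_l .
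\end{equation}
For surface tension alone this reduces to
\begin{equation}\label{Wsigma}
W_l=\frac{2\sigma R}{15\eta}\,\frac{(l-1)\,l\,(l+2)(8l+9)}{(2l+1)(2l+3)} .
\end{equation}

As an illustration, put $R=\sigma=\eta=1$ and take the steady flow $v_x=\beta z+\gamma z^2$. It produces $f_2=\beta xz/\lambda_2$ and $f_3=\gamma x(z^2-\frac15)/\lambda_3$, with $\lambda_2=16/35$ and $\lambda_3=16/21$. Equation (\ref{U2}) gives $U_z=\beta\gamma/10$. The drop migrates toward higher shear rate, as Chan and Leal found for equal viscosities \cite{ChanLeal}.

The two factors in $\vec P_l$ evolve independently under (\ref{linear}). To leading order, $\vec\UU(t)$ is therefore given by (\ref{U2}) with each term multiplied by $e^{-\Lambda_lt}$, where
\[
\Lambda_l=\lambda_l+\lambda_{l+1}.
\]
The leading order is sufficient. Indeed, $\vec U$ is itself of order $\phi$, while $\DD_i$ carries a factor $\phi$ and never lowers the degree in $f$. The higher terms of $\vec\UU$, which contain all the nonlinear dynamics of the shape, contribute to $\Gamma$ only at order $\phi^3$.

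The averages are evaluated with (\ref{sl}), (\ref{Df}) and the sum rule (\ref{sumrule}):
\begin{align*}
\av{\vec P_l\cdot\vec P_{l'}}&=\delta_{ll'}\,(l+1)\,s_ls_{l+1},\\
\sum_i\av{\DD_iP_{l,i}}&=\frac{3(l+1)}{4\pi R}\Big[(l+2)(b_l-b_1)s_l+l\,(b_l+b_1)s_{l+1}\Big].
\end{align*}
It follows that $\Gamma(t)=3\sum_{l\ge2}d_l\Lambda_le^{-\Lambda_lt}+O(\phi^3)$, with
\begin{equation}\label{dl}
d_l=\frac{3(l+1)W_l}{16\pi^2R^2\Lambda_l}
\Big[W_ls_ls_{l+1}+(l+2)(b_l-b_1)s_l+l\,(b_l+b_1)s_{l+1}\Big].
\end{equation}
The MSD is
\begin{equation}\label{F}
F(t)=6D_st+6\sum_{l\ge2}d_l\Big[t-\frac{1-e^{-\Lambda_lt}}{\Lambda_l}\Big]+O(\phi^3),
\end{equation}
and the diffusion constant is $D=D^{(1)}+D^{(2)}+O(\phi^3)$, where
\begin{equation}\label{main}
D^{(1)}=\frac{3a_1}{8\pi},\qquad
D^{(2)}=\sum_{l\ge2}\Big[\frac{3(2l+1)}{16\pi^2}(n_l-n_1)\,s_l+d_l\Big].
\end{equation}
Since $j_0+j_2=3j_1/u$, the term $D^{(1)}$ is the result of Ref.~\cite{SF}. The term $D^{(2)}$ requires only the stiffnesses $E_l$ and the one dimensional integrals (\ref{moments}).

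\section{Properties of the MSD}\label{sec:prop}

In the decoupled theory, white noise gives an MSD that is linear at all times. Equation (\ref{F}) shows that the shape supplies a memory of its own. The slope changes from $6D_s$ to $6D$ over the relaxation times $1/\Lambda_l$.

Three effects contribute to $D^{(2)}$. The term containing $n_l$ arises because the external flow is averaged over a region that is not a sphere. The first term of $d_l$ is the random walk produced by swimming, and is never negative. The other two terms of $d_l$ arise because the same random flow both displaces the body and changes its later swimming. Which effect dominates depends on the size of the body.

Consider first a drop with surface tension that is much smaller than the correlation length $\xi$ of a smooth flow. Let $I=\int_0^\infty q^4\phi\,dq$. The small argument forms of the Bessel functions give
\[
n_1=5b_1=\frac{16\pi^2}9IR^2,\qquad s_2=\frac{7\pi^2}{15}\frac{\eta IR}{\sigma},
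\]
while $W_2/(R^2\Lambda_2)=5/8$. Only the terms $n_1s_2$ and $b_1s_2$ contribute at the lowest order in $R$, and
\begin{equation}
D^{(2)}\simeq-\frac{91\pi^2}{90}\,\frac{\eta I^2R^3}{\sigma},\qquad R\ll\xi .
\end{equation}
Deformation slows a small drop down.

For a large body the sign is reversed. We take the energy (\ref{El}), with $\sigma,\kappa\ge0$ not both zero. We assume that $K$ is smooth, and that $K$ and its derivatives are $O(r^{-2-\delta})$ for some $\delta>0$. The spectra considered in Ref.~\cite{SF} are $\phi=C(q\xi)^\alpha g(q\xi)$. For a smooth, rapidly decreasing cutoff $g$ they give $K=O(r^{-3-\alpha})$, so the assumption covers every $\alpha>-1$.

The relevant modes now have a fixed wave number $k=l/R$ along the surface. They are driven by the spectrum of the velocity normal to a plane,
\begin{equation}\label{A}
A(k)=\int_{-\infty}^\infty dp\;\frac{k^2}{k^2+p^2}\;\phi\big(\sqrt{k^2+p^2}\,\big).
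\end{equation}
Appendix \ref{app:large} shows that $R^2a_l\to4\pi^2A(k)$ as $R\to\infty$ at fixed $k$. Equations (\ref{oseen})--(\ref{sl}) and (\ref{W}) then give
\begin{equation}\label{limits}
\Lambda_l\to\frac{k(\sigma+\kappa k^2)}{2\eta},\qquad
R^4s_l\to\frac{8\pi^2\eta A(k)}{k(\sigma+\kappa k^2)},\qquad
\frac{W_l}{R^3}\to\frac{2k^2(2\sigma+3\kappa k^2)}{15\eta}.
\end{equation}
The first term of $d_l$ is thus of order $R^{-3}$, and its sum over $l$ becomes $R\int dk$. The same appendix justifies this passage to the limit and shows that all the other terms of (\ref{main}) add up to $o(R^{-2})$. We conclude that
\begin{equation}\label{law}
\lim_{R\to\infty}R^2D^{(1)}=0,\qquad\lim_{R\to\infty}R^2D^{(2)}=Q,
\end{equation}
where
\begin{equation}\label{Q}
Q=\frac{32\pi^2\eta}{75}\int_0^\infty dk\,k^2A^2(k)\,
\frac{(2\sigma+3\kappa k^2)^2}{(\sigma+\kappa k^2)^3}>0 .
\end{equation}
In contrast to (\ref{old}), the exponent does not depend on $\alpha$. It is also the same for tension and for bending.

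The reason is simple. Averaging an incompressible flow of short range over a large volume involves strong cancellations, and this makes $D^{(1)}$ very small. Swimming is due to a stress that is quadratic in the wrinkles of the surface. It is an average over about $(R/\xi)^2$ independent patches, with no further cancellation, so its variance is proportional to $R^{-2}$.

As an example, take $\kappa=0$ and $\phi=C(q\xi)^2e^{-q^2\xi^2}$, for which $A=\sqrt\pi\,C\xi k^2e^{-k^2\xi^2}$. For $R\gg\xi$,
\begin{equation}
D^{(1)}\simeq\frac{3\pi^{3/2}C\xi}{R^4},\qquad
D^{(2)}\simeq\frac{\pi^{7/2}}{5\sqrt2}\,\frac{\eta C^2}{\sigma\xi^5R^2}.
\end{equation}
The mean squared slope of the surface is
\[
\epsilon^2=\frac1{4\pi}\sum_l(2l+1)\,l(l+1)\,s_l\simeq\frac{3\pi^2\eta C}{2\sigma\xi^4},
\]
and its mean squared height is $\frac23\epsilon^2\xi^2$. Neither depends on $R$. In terms of the slope,
\begin{equation}\label{ratio}
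\frac{D^{(2)}}{D^{(1)}}\simeq\frac{\sqrt2}{45}\,\epsilon^2\Big(\frac R\xi\Big)^2 .
\end{equation}
The two terms are equal at $R\simeq5.6\,\xi/\epsilon$. For $\epsilon\ll1$ the criterion of Ref.~\cite{SF}, that the height be small compared with $\xi$, is satisfied on both sides of this crossover. That criterion is therefore not sufficient for the decoupling. In this example one also needs $\epsilon R\ll\xi$.

\section{Thermal Agitation}\label{sec:thermal}

At temperature $T$ the fluctuation-dissipation theorem gives $K=2k_BT\,G$. Equations (\ref{oseen}) and (\ref{main}) then yield
\begin{equation}
D^{(1)}=\frac{k_BT}{5\pi\eta R},
\end{equation}
the value found in Ref.~\cite{SF}. We first show that this is an upper bound, whatever the size of the deformations.

We use a standard time reversal argument \cite{DFGW}. In equilibrium, a history of the body and its reverse are equally probable. The displacement $\Delta\vec r_0$ changes sign under reversal. The vector $\vec Z$ does not, because it is the time integral of a function of the shape. Hence $\langle\Delta\vec r_0\cdot\vec Z\rangle=0$, and squaring $\vec M=\Delta\vec r_0-\vec Z$ gives
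\begin{equation}\label{fixman}
F(t)=6D_st-\av{Z^2(t)} .
\end{equation}
Since ${\rm tr}\,G=1/2\pi\eta r$, Eq.~(\ref{Ds}) takes Kirkwood's form \cite{Kirkwood},
\begin{equation}
D_s=\frac{k_BT}{6\pi\eta V^2}\av{\int_B\!\int_B\frac{d^3r\,d^3r'}{|\vec r-\vec r\,'|}} .
\end{equation}
By the Riesz rearrangement inequality \cite{LL}, this double integral is largest, among regions of volume $V$, for a ball and only for a ball. Its value there is $6V^2/5R$. Therefore
\begin{equation}\label{bound}
\frac{F(t)}{6t}\le\frac{k_BT}{5\pi\eta R}
\end{equation}
at every time, for every shape energy and at every temperature at which the body is in equilibrium. If the shape fluctuates at all, $D$ lies strictly below this value.

Equation (\ref{main}) gives the size of the deficit. We now have $s_l=k_BT/E_l$, $b_l=2k_BT\,b_l^G$ and $n_l=2k_BT\,n_l^G$. By (\ref{W}), the last two terms in the brackets of (\ref{dl}) add up to $-2W_ls_ls_{l+1}$. They exactly reverse the sign of the swimming term, as the independent argument leading to (\ref{fixman}) requires. The result is
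\begin{equation}\label{thermal}
D=\frac{k_BT}{5\pi\eta R}\left\{1-\frac{k_BT}{4\pi}\sum_{l\ge2}
\left[\frac{5(l-1)}{E_l}+\frac{15\eta\,(l+1)W_l^2}{4R\,\Lambda_lE_lE_{l+1}}\right]+O(T^2)\right\}.
\end{equation}
The first term in the sum corresponds to Rayleigh's expansion of the Coulomb energy of a deformed drop \cite{Rayleigh}, here for a uniform volume charge \cite{BW}.

For the energy (\ref{El}), the estimates (\ref{Wbound}) show that the second term is at most a constant times $1/(\sigma R^2+\kappa l^2)$. Any $\kappa>0$ thus makes the sum finite, with no microscopic cutoff. If $\sigma=0$, the relative correction is proportional to $k_BT/\kappa$ and does not depend on $R$. If $\kappa=0$, the summand tends to $8/(15\sigma R^2)$, and the correction is fixed by the shortest capillary wavelength.

If both $\sigma$ and $\kappa$ are positive and $R\gg\sqrt{\kappa/\sigma}$, the first term sums to $O(R^{-2}\ln R)$. By (\ref{limits}), the second sums asymptotically to
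\[
\frac{2}{15R}\int_0^\infty dk\,\frac{(2\sigma+3\kappa k^2)^2}{(\sigma+\kappa k^2)^3}
=\frac{17\pi}{40R\sqrt{\sigma\kappa}} .
\]
Hence, to first order in the fluctuations,
\begin{equation}\label{thermallarge}
D\simeq\frac{k_BT}{5\pi\eta R}\left[1-\frac{17}{160}\,\frac{k_BT}{R\sqrt{\sigma\kappa}}\right].
\end{equation}
The relative correction is of order $1/R$, although the mean of $f^2$ is only of order $R^{-2}\ln R$.

A dilational surface viscosity $\eta_d$ has an effect of the same form. It changes the mobility of the drop by the factor $1-\eta_d/(15\eta R)+\dots$ \cite{Boussinesq}. As far as translation is concerned, the thermal wrinkles therefore act as a surface viscosity $\eta_d=\frac{51}{32}\,\eta\,k_BT/\sqrt{\sigma\kappa}$.

\appendix

\section{Change of the Shape in the Auxiliary Flow}\label{app:modes}

We derive Eq.~(\ref{Df}) for a smooth $K$. The result is linear in $\phi$, and the integrals (\ref{moments}) converge absolutely for the Oseen spectrum, so the result for $G$ follows by removing a cutoff. In that special case $\vec w^{(i)}$ is the flow of a sedimenting drop without surface tension, whose linearized shape evolution was studied in Ref.~\cite{KHA}.

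Define
\[
\vec u_{lm}(\vec r)=\int d\Omega'\,K(\vec r-R\hat r')\,\hat r'\,Y_{lm}(\Omega') .
\]
Symmetry under rotations and reflections implies
\[
\vec u_{lm}=\alpha_l(r)\,Y_{lm}\,\hat r+\tau_l(r)\,\gs Y_{lm},
\]
where $\gs$ is the gradient on the unit sphere. Differentiate the identity
\[
\int d\Omega\,e^{-i\vec q\cdot R\hat r}Y_{lm}=4\pi(-i)^lj_l(qR)Y_{lm}(\hat q)
\]
with respect to $\vec q$. This shows that the part of $\int d\Omega\,e^{-i\vec q\cdot R\hat r}\hat rY_{lm}$ transverse to $\vec q$ is $4\pi i(-i)^l(j_l/u)\gs Y_{lm}(\hat q)$. Inserting it in (\ref{K}), and using $\int|\gs Y_{lm}|^2d\Omega=l(l+1)$, we get
\[
\alpha_l(r)=16\pi^2l(l+1)\int_0^\infty q^2dq\,\phi\;\frac{j_l(qr)}{qr}\,\frac{j_l(qR)}{qR}.
\]
In particular $\alpha_l(R)=a_l$, as used in (\ref{linear}).

Incompressibility gives $l(l+1)\tau_l=r^{-1}\partial_r(r^2\alpha_l)$. With the recurrences $(uj_l)'=(l+1)j_l-uj_{l+1}=uj_{l-1}-lj_l$, its value at $r=R$ is
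\begin{equation}\label{tau}
\tau_l=\frac{a_l}l-b_l=b_{l-1}-\frac{a_l}{l+1}.
\end{equation}

For a sphere centered at the origin, the divergence theorem and $\partial_kK_{jk}=0$ turn (\ref{w}) into $(3/4\pi)\int d\Omega'\,K(\vec r-R\hat r')\hat r'\,\hat r'_i$. This is a field of the above type with $l=1$. Since $\hat e_i=\hat r_i\hat r+\gs\hat r_i$, at $r=R$ we have
\begin{equation}\label{w0}
\vec w^{(i)}=\frac3{4\pi}\left(a_1\hat e_i-b_1\gs\hat r_i\right),\qquad
R\,\partial_rw^{(i)}_r=-\frac3{2\pi}\,b_1\hat r_i .
\end{equation}
The surface velocity is a translation plus a tangential flow, so the sphere is not deformed.

A deformation $f$ changes the flow, to first order, by
\[
\delta\vec w^{(i)}(\vec r)=\frac3{4\pi}\int d\Omega'\,K(\vec r-R\hat r')\,\hat e_i\,f(\Omega') .
\]
In the translating frame, the kinematic condition at the surface reads, to the same order,
\begin{equation}\label{kin}
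R\,\DD_if=\frac{3b_1}{4\pi}\left(\gs\hat r_i\cdot\gs f-2\hat r_if\right)+\hat r\cdot\delta\vec w^{(i)} .
\end{equation}
The three terms describe tangential advection, the radial velocity at the displaced surface and the change of the flow. We have omitted the first order change in the velocity of the center, which affects only $l=1$.

We project (\ref{kin}) on $Y=Y_{lm}$. The symmetry of $K$ gives
\[
\int d\Omega\,Y\,\hat r\cdot\delta\vec w^{(i)}
=\frac3{4\pi}\int d\Omega\,f\,\hat e_i\cdot\vec u_{lm}
=\frac3{4\pi}\int d\Omega\,f\left(a_l\hat r_iY+\tau_l\gs\hat r_i\cdot\gs Y\right).
\]
Consider one component $f_{l'}$ and put $X=\int\hat r_iYf_{l'}\,d\Omega$, which vanishes unless $l'=l\pm1$. Apply the angular Laplacian to the product $\hat r_iY$, multiply by $f_{l'}$ and integrate by parts. Then repeat with $Y$ and $f_{l'}$ exchanged. The results are
\[
\int d\Omega\,f_{l'}\,\gs\hat r_i\cdot\gs Y=\nu X,\qquad
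\int d\Omega\,Y\,\gs\hat r_i\cdot\gs f_{l'}=(2-\nu)X,
\]
where $\nu=1+\frac12[l(l+1)-l'(l'+1)]$. The contribution of $f_{l'}$ to $R\,\DD_if_{lm}$ is therefore
\[
\frac{3X}{4\pi}\left[a_l+\nu(\tau_l-b_1)\right].
\]
For $l'=l-1$ we have $\nu=l+1$, and by (\ref{tau}) the bracket equals $(l+1)(b_{l-1}-b_1)$. For $l'=l+1$ we have $\nu=-l$, and it equals $l(b_l+b_1)$. This is Eq.~(\ref{Df}). The coefficient of $f_1$ in $\DD_if_{2m}$ vanishes, as it must, because $f_1$ describes a translation.

Finally, the addition theorem gives the sum rule
\begin{equation}\label{sumrule}
\sum_{i,m,m'}\Big(\int d\Omega\,\hat r_iY_{lm}Y_{l+1,m'}\Big)^2
=\frac{(2l+1)(2l+3)}2\int_{-1}^1x\,{\rm P}_l(x){\rm P}_{l+1}(x)\,dx=l+1,
\end{equation}
where ${\rm P}_l$ is the Legendre polynomial.

\section{Estimates for a Large Body}\label{app:large}

We complete the derivation of (\ref{law}). The quantities $K$, $\eta$, $\sigma$ and $\kappa$ are fixed, lengths are measured in units of $\xi$, and $R\ge1$. The symbol $\lesssim$ denotes an inequality up to a constant independent of $l$ and $R$. The letter $\omega$ stands for $(1+l/R)^{-N}$, where $N$ may be taken as large as needed.

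The numbers $a_l$ and $2n_l$ are the eigenvalues of the kernels $\hat r\cdot K\hat r'$ and ${\rm tr}\,K$ on the sphere. In terms of the chord $x=R|\hat r-\hat r'|$, the Funk--Hecke formula gives
\begin{equation}\label{FH}
R^2a_l=2\pi\int_0^{2R}x\,dx\;(\hat r\cdot K\hat r')\;{\rm P}_l\Big(1-\frac{x^2}{2R^2}\Big),
\end{equation}
and similarly for $n_l$. By assumption $x|K|$ is integrable, and $|{\rm P}_l|\le1$. Hence $n_l\lesssim R^{-2}$ and $a_l\lesssim R^{-2}$. Applying the surface Laplacian to the kernel multiplies $a_l$ by $-l(l+1)/R^2$ and preserves the decay of the kernel. Repeating this step gives $a_l\lesssim\omega/R^2$.

As $R\to\infty$ with $l/R\to k$, the Legendre polynomial in (\ref{FH}) tends to $J_0(kx)$, and the kernel tends to $K_{zz}$ in the plane $z=0$. By dominated convergence, $R^2a_l$ tends to the planar Fourier transform of $K_{zz}$, which is $4\pi^2A(k)$.

For $l=1$ the limit is the flux of the divergence-free field $K_{iz}$ through the plane. Closing the surface with a large hemisphere shows that this flux is zero. Thus $a_1=o(R^{-2})$, which is the first half of (\ref{law}). The Schwarz inequality applied to (\ref{moments}) gives $b_l^2\le a_ln_{l+1}/[l(l+1)]$, so
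\[
|b_l|\lesssim\frac1{lR^2},\qquad b_1=o(R^{-2}).
\]

Next, write (\ref{W}) as
\[
W_l=b_1^G\left[(l+2)E_{l+1}-lE_l\right]-b_l^G\left[(l+2)E_{l+1}+lE_l\right].
\]
For the energy (\ref{El}) we have $E_{l+1}-E_l\lesssim E_l/l$. Together with (\ref{oseen}), this yields
\begin{equation}\label{Wbound}
|W_l|\lesssim\frac{E_l}R,\qquad\frac{|W_l|}{R^2\Lambda_l}\lesssim l .
\end{equation}
These two bounds do not involve $K$. Also $E_l\gtrsim l^4(1+l/R)^{-2}$, so (\ref{sl}) implies
\[
s_l\lesssim\frac{\omega}{Rl^3},\qquad|W_l|\,s_l\lesssim\frac{l\,\omega}{R^2}.
\]

We can now estimate each part of $D^{(2)}$.
\begin{enumerate}
\item The term containing $n_l-n_1$ is $\lesssim1/(R^3l^2)$. Its sum is $O(R^{-3})$.
\item The last two terms of $d_l$ are $\lesssim(|b_l|+|b_1|)\,\omega/R$. Their sum is $O(R^{-3}\ln R)+O(|b_1|)$, which is $o(R^{-2})$.
\item The first term of $d_l$ is $\lesssim\omega/R^3$. By (\ref{limits}), $R^3$ times this term tends to the integrand of (\ref{Q}), including the prefactor. Since $\omega$ is integrable in $k$, dominated convergence shows that $R^2$ times its sum tends to $Q$.
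\end{enumerate}
This establishes the second half of (\ref{law}).

\section{Validity of the Expansion for a Large Body}\label{app:valid}

Equation (\ref{main}) is an expansion at fixed $R$, and Eq.~(\ref{law}) is a statement about its coefficients. Since $D^{(2)}$ overtakes $D^{(1)}$, one may ask whether later terms overtake $D^{(2)}$. We have not bounded the remainder uniformly in $R$. The following physical argument, which is not a proof, indicates that later terms change only the coefficient of $R^{-2}$.

For surface tension, Eq.~(\ref{Uexact}) reads exactly
\[
U_i=\sigma\oint dS\;\hat n\cdot(\nabla\vec w^{G(i)})\cdot\hat n ,
\]
where $\hat n$ is the normal. Suppose that the height and wavelength of the wrinkles stay finite as $R$ grows. To leading order in $1/R$ we may then use the strain rate of the flow $\vec w^{G(i)}$ of the sphere, which at the surface is
\[
\frac1{20\pi\eta R^2}\Big[\hat r_i{\bf 1}-\tfrac32(\hat e_i\hat r+\hat r\hat e_i)\Big].
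\]
In terms of the slope $\vec p=\gs f$, which need not be small, this gives
\begin{equation}\label{local}
\vec U\simeq\frac\sigma{20\pi\eta}\int d\Omega\,\vec J,\qquad
\vec J=\frac{(p^2-2)\,\hat r+3\vec p}{\sqrt{1+p^2}}+2\hat r-3\vec p .
\end{equation}
The last two terms of $\vec J$ integrate to zero at this order. They are included so that $\vec J=2p^2\hat r+O(p^3)$. Thus the drop swims toward its more wrinkled side.

Now assume that the fluctuations $\delta\vec J$ have correlations that are integrable over area and time, and that approach those of a flat stirred interface. The swimming contribution to $D$ is then
\begin{equation}\label{GK}
\frac{\sigma^2}{300\pi\eta^2R^2}\int_0^\infty dt\int d^2x\,
\av{\delta\vec J(\vec x,t)\cdot\delta\vec J(0,0)}_{\rm flat}.
\end{equation}
This is proportional to $R^{-2}$ for any amplitude, statistics and memory of the stirring that are compatible with the assumption.

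For weak white noise the height of a flat interface is Gaussian. Its spectrum is $A\,e^{-\lambda|t|}/2\lambda$, with $\lambda=\sigma k/4\eta$. Wick's theorem then turns (\ref{GK}) into
\[
\frac{128\pi^2\eta}{75\,\sigma R^2}\int_0^\infty k^2A^2(k)\,dk .
\]
This coincides with $Q/R^2$ at $\kappa=0$, and checks Eq.~(\ref{Q}) by a route that does not use the mode coupling coefficients (\ref{Df}).

\begin{thebibliography}{99}
\bibitem{SF} M. Schwartz and G. Frenkel, Phys. Rev. E {\bf 65}, 041104 (2002); arXiv:cond-mat/0110075.
\bibitem{FS} G. Frenkel and M. Schwartz, Phys. Rev. E {\bf 68}, 061202 (2003); arXiv:cond-mat/0112195.
\bibitem{Frenkel} G. Frenkel, {\em Shape fluctuations in randomly stirred dilute emulsions}, arXiv:0710.3134.
\bibitem{Lighthill} M. J. Lighthill, Commun. Pure Appl. Math. {\bf 5}, 109 (1952).
\bibitem{ChanLeal} P. C.-H. Chan and L. G. Leal, J. Fluid Mech. {\bf 92}, 131 (1979).
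\bibitem{KZ} R. Kree and A. Zippelius, {\em Amoeboid swimming of active vesicles}, arXiv:2607.14714; {\em Complex nonlinear dynamics of area-preserving, active vesicles}, arXiv:2608.15610.
\bibitem{Kirkwood} J. G. Kirkwood, J. Polym. Sci. {\bf 12}, 1 (1954).
\bibitem{Fixman} M. Fixman, Macromolecules {\bf 14}, 1710 (1981).
\bibitem{Illien} P. Illien, T. Adeleke-Larodo and R. Golestanian, Europhys. Lett. {\bf 119}, 40002 (2017).
\bibitem{Cichocki} B. Cichocki, M. Rubin, A. Niedzwiecka and P. Szymczak, J. Fluid Mech. {\bf 878}, R3 (2019).
\bibitem{MS} S. T. Milner and S. A. Safran, Phys. Rev. A {\bf 36}, 4371 (1987).
\bibitem{SE} M. Schwartz and S. F. Edwards, Physica A {\bf 153}, 355 (1988).
\bibitem{DFGW} A. De Masi, P. A. Ferrari, S. Goldstein and W. D. Wick, J. Stat. Phys. {\bf 55}, 787 (1989).
\bibitem{LL} E. H. Lieb and M. Loss, {\em Analysis}, 2nd ed. (American Mathematical Society, Providence, 2001), Theorems 3.7 and 3.9.
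\bibitem{Rayleigh} Lord Rayleigh, Philos. Mag. {\bf 14}, 184 (1882).
\bibitem{BW} N. Bohr and J. A. Wheeler, Phys. Rev. {\bf 56}, 426 (1939).
\bibitem{Boussinesq} J. Boussinesq, Ann. Chim. Phys. {\bf 29}, 349 (1913); M. D. Levan, J. Colloid Interface Sci. {\bf 83}, 11 (1981).
\bibitem{KHA} M. Kojima, E. J. Hinch and A. Acrivos, Phys. Fluids {\bf 27}, 19 (1984).
\end{thebibliography}

\end{document}
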